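\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ZZ}{\mathcal{Z}}

\title{An exact graph-theoretic criterion and a polynomial-time test for strongly sign determined reaction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real matrix is strongly sign determined (SSD) if each of its square submatrices is singular or sign nonsingular. For a stoichiometric matrix, this property excludes multiple equilibria in an open reactor under very weak assumptions on the kinetics. Banaji and Craciun gave a condition on the species-reaction graph which implies the SSD property, and asked for one which is equivalent to it. We give such a condition. We also show that the SSD matrices are exactly those obtained by gluing together, along blocks of rank one, matrices which satisfy a slight relaxation of the Banaji--Craciun condition. Finally, we prove that the SSD property of a rational matrix can be decided in polynomial time.
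\end{abstract}

\section{Introductory material}

Several tests for uniqueness of equilibria in a reaction network can be carried out on a diagram of the network, its species-reaction graph or SR graph \cite{CF,BC,BC2,SF,KSF}. These tests are sufficient conditions: when a network fails one, nothing follows. This paper gives an SR graph test which is necessary as well as sufficient for the matrix property underlying \cite{BC}.

{\bf Reaction systems and SSD matrices.} Consider $n$ species, $m$ reactions, an $n\times m$ stoichiometric matrix $S$, and the system
\begin{equation}\label{sys}
\dot x=K+Sv(x)-Q(x).
\end{equation}
The inflow $K$ is constant, and each outflow $Q_i$ is a function of $x_i$ with positive derivative. The rates $v$ are called {\bf N1C} if $V_{ji}=\partial v_j/\partial x_i$ satisfies $S_{ij}V_{ji}\le0$ and vanishes whenever $S_{ij}=0$.

A square matrix is {\bf sign nonsingular} (SNS) if its sign pattern forces it to be nonsingular. Equivalently, its determinant expansion has a nonzero term, and all nonzero terms have the same sign \cite{BS}. A matrix is {\bf strongly sign determined} (SSD) if every nonsingular square submatrix is SNS. Banaji, Donnell and Baigent \cite{BDB} proved that if $S$ is SSD, then the right-hand side of (\ref{sys}) is injective for all N1C rates.

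{\bf Previous results.} The SR graph and the following condition are due to Craciun and Feinberg \cite{CF}, who treated mass action kinetics. The terminology is recalled in Section~\ref{secSR}.

\smallskip\noindent
{\bf Condition ($*$):} every e-cycle is an s-cycle, and no two e-cycles have S-to-R intersection.
\smallskip

The main theorem of Banaji and Craciun \cite{BC} is that ($*$) implies SSD. They showed that the converse fails, and posed the problem of finding a graph condition equivalent to SSD. Their argument in fact uses only the following consequence of ($*$).

\smallskip\noindent
{\bf Condition ($\dagger$):} every e-cycle is an s-cycle and has no S-to-R ear.
\smallskip

Later work extended the sufficient conditions to general interaction networks \cite{BC2}, and sharpened them by taking orientations into account \cite{SF,KSF}. For reversible networks these conditions still require every e-cycle to be an s-cycle, which is not necessary for SSD (Section~\ref{secex}). Exact algebraic criteria for injectivity are collected in \cite{BP}. Helton, Klep and Gomez \cite{HKG} treat matrices whose nonzero entries are independent variables. There SSD is equivalent to the absence of e-cycles, because terms cannot cancel. We know of no earlier graph-theoretic characterization of SSD for real matrices, and of no earlier polynomial-time test.

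{\bf The main results of this paper.} The new condition concerns induced subgraphs only.

\smallskip\noindent
{\bf Condition ($**$):} every chordless e-cycle is an s-cycle and has no handle.
\smallskip

A handle is a certain kind of induced path attached to the cycle (Section~\ref{secSR}). A join glues two matrices along a block of rank one (Section~\ref{secdet}).

\begin{thm}\label{main}
For a real matrix $S$ with SR graph $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is SSD.
\item[(ii)] $G$ satisfies Condition $(**)$.
\item[(iii)] $S$ can be built by repeated joins from matrices whose SR graphs satisfy Condition $(\dagger)$.
\end{enumerate}
If $G$ has no e-cycle of length $4$, then $S$ is SSD if and only if $G$ itself satisfies $(\dagger)$.
\end{thm}

\begin{thm}\label{poly}
There is a deterministic polynomial-time algorithm which decides whether a rational matrix is SSD.
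\end{thm}

Statement (iii) is modelled on the theorem of Conforti and Rao \cite{CR} that strongly unimodular matrices are compositions of restricted unimodular ones. The use of a maximal block in Lemma~\ref{four} comes from that theory; see also \cite{PP}. Theorem~\ref{poly} needs a second structural result, which describes the 3-connected parts of graphs satisfying ($\dagger$).

\section{The SR graph}\label{secSR}

The {\bf SR graph} $G$ of $S$ has an S-vertex for each row, an R-vertex for each column, and an edge $ij$ with the sign of $S_{ij}$ whenever $S_{ij}\ne0$. We call S and R the two {\bf types}, and identify vertices with rows and columns. Paths and cycles do not repeat vertices. The sign of a subgraph is the product of the signs of its edges.

{\bf Terminology and definitions.} The {\bf parity} of a cycle $C$ with $|C|$ edges is $P(C)=(-1)^{|C|/2}\sign(C)$. The cycle is an {\bf e-cycle} if $P(C)=1$, and an {\bf o-cycle} otherwise. The {\bf gain} of edge $ij$ is $|S_{ij}|$ in the direction from S to R, and $1/|S_{ij}|$ in the other direction. Gains multiply along directed paths and cycles, and a cycle of gain $1$ is an {\bf s-cycle}. Multiplying a row or column by a nonzero number affects neither the SSD property nor the parity and gain of any cycle.

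An {\bf S-to-R path} has ends of different types. Two intersecting cycles have {\bf S-to-R intersection} if every component of their intersection is such a path. An {\bf ear} of a subgraph $L$ is a path whose two distinct ends lie in $L$, and which has no other vertex and no edge in $L$. In particular, a chord of a cycle is an S-to-R ear.

A {\bf theta} consists of three internally disjoint paths with the same two ends. It is {\bf odd} if the ends have different types, and {\bf even} otherwise. A cycle has an S-to-R ear exactly when it lies in an odd theta.

Let $C$ be a chordless cycle and $v$ a vertex outside it. If $v$ has $t\ge2$ neighbours on $C$, they divide $C$ into $t$ arcs. Each arc forms with $v$ a chordless cycle, called a {\bf sector} of $v$. We call $v$ {\bf active} if it has exactly one neighbour on $C$, or if it has several and all its sectors are o-cycles. A {\bf handle} of $C$ is an induced S-to-R path in $G-V(C)$ whose two ends are active and whose other vertices have no neighbour on $C$.

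\begin{lem}\label{theta}
An odd theta contains zero or two e-cycles. An even theta contains one or three. A vertex outside a chordless e-cycle has an even number of sectors which are e-cycles.
\end{lem}
\begin{proof}
Each edge of a theta $T$ lies in two of its three cycles. So the product of their parities is $(-1)^{|T|}$, which is $-1$ exactly when $T$ is odd. Similarly, the product of the parities of $t$ sectors is $(-1)^tP(C)=(-1)^t$.
\end{proof}

The first assertion shows that ($*$) implies ($\dagger$).

\section{Determinants, cycles and joins}\label{secdet}

By a {\bf term} of a square matrix we mean a nonzero term of its determinant expansion. Terms correspond to perfect matchings of the SR graph. Two terms have the same sign if and only if the union of their matchings contains an even number of e-cycles \cite[Section 4]{BC}.

For a chordless cycle $C$, the submatrix $M_C$ on its vertices has exactly two terms. If $C$ is an o-cycle, then $M_C$ is SNS. If $C$ is an e-cycle, then $M_C$ is not SNS, and it is singular exactly when $C$ is an s-cycle. In the singular case the left and right kernels are each spanned by one vector with no zero entry, since each kernel equation fixes the ratio of two consecutive coordinates.

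{\bf Joins.} Suppose that, after permuting rows and columns,
\begin{equation}\label{join}
S=\begin{bmatrix}A&ab^T\\0&B\end{bmatrix},\qquad
S_1=\begin{bmatrix}A&a\end{bmatrix},\qquad
S_2=\begin{bmatrix}b^T\\B\end{bmatrix},
\end{equation}
where the vectors $a$ and $b$ each have at least two nonzero entries. We allow $A$ to have no columns and $B$ to have no rows. Then $S$ is a {\bf join} of the {\bf factors} $S_1,S_2$. This is the familiar 2-sum of matrices. Up to scaling one row or column, each factor is a proper submatrix of $S$.

\begin{lem}\label{joinlem}
A join is SSD if and only if both factors are SSD.
\end{lem}
\begin{proof}
Necessity is clear. Assume the factors are SSD, and let $M$ be a nonsingular square submatrix of $S$. It has the form (\ref{join}) with blocks $A',a',b',B'$, where $A'$ is $k\times l$. The first $l$ columns are independent and are supported on $k$ rows, so $l\le k$. The first $k$ rows have rank at most $l+1$, so $k\le l+1$.

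If $k=l$, the terms of $M$ are the products of a term of $A'$ and a term of $B'$. If $k=l+1$, Laplace expansion along the first $k$ rows shows that they are the products of a term of $[A'\ a']$ and a term of $\left[\begin{smallmatrix}b'^T\\B'\end{smallmatrix}\right]$. In both cases the two smaller matrices are nonsingular, hence SNS. Thus $M$ is SNS.
\end{proof}

\section{Preliminary lemmas}

The first lemma is essentially the theorem of \cite{BC}. We include a short proof.

\begin{lem}\label{basic}
If $G$ satisfies $(\dagger)$, then $S$ is SSD.
\end{lem}
\begin{proof}
Suppose a square submatrix $M$ has terms of both signs. Its graph then has a perfect matching $\mu$ and a $\mu$-alternating e-cycle $C$. Direct the edges of $\mu$ from R to S, and the other edges from S to R. A directed ear of $C$ begins and ends with edges outside $\mu$, so it would be an S-to-R ear. Hence no other directed cycle meets $C$.

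Every perfect matching differs from $\mu$ by disjoint directed cycles, and so contains one of the two perfect matchings of $C$. Exchanging these two pairs off the terms of $M$. Paired terms cancel because $C$ is an e-cycle and an s-cycle. Thus $M$ is singular.
\end{proof}

The next lemma shows that a handle prevents this cancellation.

\begin{lem}\label{nec}
If $S$ is SSD, then $G$ satisfies $(**)$.
\end{lem}
\begin{proof}
Let $C$ be a chordless e-cycle. As $M_C$ is not SNS, it is singular, and $C$ is an s-cycle. Let $p$ and $q$ span its left and right kernels.

We claim that $\sum_jS_{rj}q_j\ne0$ for every active row $r$. It suffices to show that all nonzero summands have the same sign. If not, some sector of $r$ has an arc with ends $j,j'$ such that $S_{rj}q_j$ and $S_{rj'}q_{j'}$ have opposite signs. Multiply $S_{rj}$ by a positive number so that these two cancel. The restriction of $q$ is then a null vector of the modified matrix of the sector. This is impossible, since the sector is a chordless o-cycle. In the same way $\sum_ip_iS_{ic}\ne0$ for every active column $c$.

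Suppose that $r_1c_1r_2c_2\cdots r_lc_l$ is a handle, the $r_i$ being rows. Let $M$ be the submatrix on the vertices of $C$ and the handle. The two perfect matchings of $C$, completed by the edges $r_ic_i$, give terms of opposite signs. So $M$ is not SNS.

Now let $My=0$. Combining the rows of $C$ with coefficients $p$ gives $y_{c_l}=0$. The rows $r_l,\dots,r_2$ then give $y_{c_{l-1}}=\dots=y_{c_1}=0$. The rest of $y$ is therefore a multiple of $q$, and row $r_1$ shows that this multiple is zero. So $M$ is nonsingular, contradicting SSD.
\end{proof}

The last two lemmas show that, under ($**$), any failure of ($\dagger$) is explained by a join.

\begin{lem}\label{four}
If $G$ satisfies $(**)$ and has an e-cycle of length $4$, then $S$ is a join.
\end{lem}
\begin{proof}
Cycles of length $4$ are chordless, so the given cycle is an s-cycle. Its submatrix has rank one and no zero entry. Extend it to a maximal submatrix with these two properties, with row set $X$ and column set $Y$. After scaling, all entries of this block equal $1$.

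We claim that no component of $G-(X\cup Y)$ has neighbours in both $X$ and $Y$. Otherwise, take a shortest path in $G-(X\cup Y)$ from a row $r$ with a neighbour in $Y$ to a column $c$ with a neighbour in $X$. It is induced, and its inner vertices have no neighbour in $X\cup Y$. By maximality of the block, there are $j,j'\in Y$ with $S_{rj}\ne S_{rj'}$, and $i,i'\in X$ with $S_{ic}\ne S_{i'c}$. Let $C$ be the e-cycle on $i,j,i',j'$.

If $S_{rj}S_{rj'}>0$, then $r,j,i,j'$ form a chordless e-cycle which is not an s-cycle. So either exactly one of these two entries is nonzero, or they have opposite signs. In both cases $r$ is active for $C$. Likewise $c$ is active. The path is thus a handle, and the claim follows.

Let $U$ consist of $X$ and all components with a neighbour in $X$. The edges leaving $U$ are exactly those between $X$ and $Y$. Listing the rows and columns in $U$ first gives the form (\ref{join}).
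\end{proof}

\begin{lem}\label{nofour}
If $G$ satisfies $(**)$ and has no e-cycle of length $4$, then $G$ satisfies $(\dagger)$.
\end{lem}
\begin{proof}
Suppose some e-cycle has an S-to-R ear, and let $C$ be a shortest such cycle. By Lemma~\ref{theta}, a chord of $C$ would give a shorter e-cycle in an odd theta. So $C$ is chordless. Hence $G-V(C)$ contains an S-to-R path both of whose ends have neighbours on $C$. A shortest such path $D$ is induced, and its inner vertices have no neighbours on $C$.

Since $D$ is not a handle, one of its ends $v$ has a sector which is an e-cycle. By Lemma~\ref{theta} it has two such sectors, $C_1$ and $C_2$. Let $d$ be a neighbour on $C$ of the other end of $D$. It has the same type as $v$, so it lies in just one sector of $v$. We may assume $d\notin C_1$.

Follow $D$ from $v$, step to $d$, and continue along $C$ until first meeting $C_1$. This path ends at a neighbour of $v$, so it is an S-to-R ear of $C_1$. But $|C_2|\ge6$, so the arc of $C_2$ has at least four edges, and $|C_1|\le|C|-4+2$. This contradicts the choice of $C$.

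Thus no e-cycle has an S-to-R ear. In particular all e-cycles are chordless, and by ($**$) they are s-cycles.
\end{proof}

\section{A graph-theoretic condition equivalent to SSD}

\subsection{Condition ($**$) is necessary and sufficient}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{nec} gives (i)$\Rightarrow$(ii). Condition ($**$) passes to induced subgraphs and is unaffected by scaling, so it passes to the factors of a join. Lemmas~\ref{four} and~\ref{nofour}, with induction on $n+m$, therefore give (ii)$\Rightarrow$(iii). Lemmas~\ref{joinlem} and~\ref{basic} give (iii)$\Rightarrow$(i). The final statement follows from Lemmas~\ref{basic}, \ref{nec} and~\ref{nofour}.
\end{proof}

{\bf Remark.} Condition ($**$) is also exact for the dynamics, because SSD is exact within the class of N1C rates (compare \cite{BDB,BP}). Indeed, if $S$ is not SSD, some nonzero minor has a term of the opposite sign. Let $S'$ agree with $S$ on the entries of this term and vanish elsewhere. By the Cauchy--Binet formula, $\det(I+tSS'^T)$ has constant term $1$ and negative leading coefficient, so it has a root $t>0$. With $K=\mathbf 1$, $Q(x)=x$ and the N1C rates $v(x)=-tS'^T(x-\mathbf 1)$, system (\ref{sys}) has a segment of positive equilibria.

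\subsection{Examples}\label{secex}

Consider the following matrices, where $a,b,c>0$:
\[
M_1=\begin{bmatrix}1&1&1\\1&1&1\\1&1&0\\-1&0&0\\0&-1&0\\0&0&-1\end{bmatrix},\quad
M_2=\begin{bmatrix}1&-a&0&0\\1&1&-b&0\\1&1&1&-c\\1&1&1&1\end{bmatrix}.
\]
The matrix $M_1$ is the example in \cite{BC} of an SSD matrix which fails ($*$). It is a join of $[1\ 1]^T$ and the matrix obtained by deleting its first row. The graph of the latter has a single cycle, which is an s-cycle, so both factors satisfy ($\dagger$).

The matrix $M_2$ is a join along rows $2,3,4$ and columns $1,2$, and its $3\times3$ factor splits again in the same way. The final factors are $\left[\begin{smallmatrix}1&-t\\1&1\end{smallmatrix}\right]$ for $t=a,b,c$, and their graphs are o-cycles. So $M_2$ is SSD. However, the entries $(2,1),(3,1),(3,2),(4,2),(4,3),(2,3)$ form an e-cycle of gain $b^{\pm1}$. For $b\ne1$, no criterion requiring all e-cycles to be s-cycles applies to $M_2$.

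\section{Deciding the condition in polynomial time}

Joins are easy to find, so the task is to test ($\dagger$). We use three known polynomial-time algorithms. They
\begin{itemize}
\item decide whether a matrix is totally unimodular, that is, has all minors in $\{0,\pm1\}$ \cite{Sey}, \cite[Chapter 20]{Sch};
\item find, if they exist, disjoint paths joining a fixed number of given pairs of vertices \cite{RS};
\item find, if it exists, a path of prescribed sign between two vertices of an undirected signed graph (subdivide the positive edges and use the even path algorithm of \cite{LP}).
\end{itemize}

\subsection{Marked graphs}

To replace paths by edges we need a larger class of graphs. A {\bf marked graph} $H$ is a loopless multigraph whose vertices have types S or R, and whose edges have {\bf labels}. A label consists of a sign and a positive rational gain, the gain being inverted when the edge is reversed. An edge is {\bf mixed} if its ends have different types. We write $x(L)$ for the number of mixed edges in a subgraph $L$.

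Let $\ZZ(H)$ be the cycle space over $\mathbb F_2$. The mixed edges form a cut, so $x(Z)$ is even for $Z\in\ZZ(H)$. Define
\[
P(Z)=(-1)^{x(Z)/2}\sign(Z),\qquad \langle Z,Z'\rangle=x(Z\cap Z')\bmod 2.
\]
For SR graphs this agrees with the earlier parity. The form $\langle\cdot,\cdot\rangle$ is bilinear and alternating, and
\begin{equation}\label{quad}
P(Z+Z')=(-1)^{\langle Z,Z'\rangle}P(Z)P(Z').
\end{equation}
Its {\bf radical} $N$ consists of the elements orthogonal to all of $\ZZ(H)$. For an SR graph this is the bicycle space \cite{RR}. Intersection parities of cycles are used to detect a different kind of theta in \cite{BeS}.

Ears, thetas, e-cycles and s-cycles are defined as before. Two distinct cycles of a theta have product $1$ exactly when the theta is odd. By (\ref{quad}), the statements about thetas in Lemma~\ref{theta} remain true. Call $H$ {\bf tame} if no e-cycle has an S-to-R ear, and {\bf good} if, in addition, all e-cycles are s-cycles. Thus ($\dagger$) says that $G$ is good.

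We first treat a single type. The link with total unimodularity follows the idea of Gerards \cite{Ger}.

\begin{lem}\label{onetype}
For marked graphs with all vertices of one type, goodness can be decided in polynomial time.
\end{lem}
\begin{proof}
Such a graph $H$ is tame, and its e-cycles are its positive cycles. We may assume that $H$ is 2-connected. Fix a spanning tree. If all fundamental cycles have gain $1$, then so do all cycles, and $H$ is good. Otherwise let $D$ be a cycle of gain $\rho\ne1$. If $D$ is positive we reject, so let $D$ be negative.

We claim that if $H$ is good, any two negative cycles $D_1\ne D_2$ have equal or reciprocal gains. Suppose first that they share at most one vertex. Join them by two disjoint paths, one of which is the shared vertex if there is one. Four cycles consist of both paths and an arc of each $D_i$. Two of them are positive, and these use complementary arcs of both $D_i$. Both have gain $1$, which gives the claim. If the cycles share two or more vertices, choose an ear $E\subset D_2$ of $D_1$. The theta $D_1\cup E$ contains one positive cycle and a negative cycle $D_3\supset E$, so $D_3$ has the gain of $D_1$ up to inversion. The arc of $D_1$ omitted by $D_3$ is not contained in $D_2$, since $D_2$ is negative. So $|D_3\cup D_2|<|D_1\cup D_2|$, and induction proves the claim.

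Hence $H$ is good exactly when positive cycles have gain $1$ and negative cycles have gain $\rho^{\pm1}$. Check this for the fundamental cycles. Orient the edges, and let $\rho^{k_e}$ be the gain of the fundamental cycle directed along the non-tree edge $e$. A cycle with signed incidence vector $z$ on the non-tree edges has gain $\rho^{k\cdot z}$ and sign $(-1)^{k\cdot z}$. It remains to decide whether $|k\cdot z|\le1$ for every cycle.

Let $[I\ A]$ be the signed fundamental cut matrix of the tree. It is totally unimodular, and its kernel is the space of circulations. Consider the maximal minors of
\[
\begin{bmatrix}I&A&0\\0&k^T&1\end{bmatrix}.
\]
Those using the last column lie in $\{0,\pm1\}$. Any other one vanishes unless its columns form a spanning tree plus an edge. It then equals $\pm k\cdot z$ for the unique cycle on these edges, and every cycle arises in this way. Since the displayed matrix contains an identity matrix of full size, our condition holds exactly when $\left[\begin{smallmatrix}A\\k^T\end{smallmatrix}\right]$ is totally unimodular.
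\end{proof}

\subsection{Tame 3-connected graphs}

When both types occur, tameness of a 3-connected graph is a matter of linear algebra over $\mathbb F_2$.

\begin{lem}\label{ranktwo}
Let $H$ be a simple 3-connected marked graph containing both types.
\begin{enumerate}
\item[(a)] If some vertex $z$ is the only one of its type, then $H$ is tame if and only if every cycle has sign $+1$. In that case the e-cycles are the cycles of $H-z$.
\item[(b)] If each type occurs at least twice, then $H$ is tame if and only if $N$ has codimension $2$ in $\ZZ(H)$, $P=1$ on $N$, and $P=-1$ outside $N$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A cycle through $z$ has two mixed edges, and a third edge at $z$ starts an S-to-R ear of it. Other cycles have neither mixed edges nor S-to-R ears. So $H$ is tame exactly when all cycles through $z$ have sign $+1$. By 2-connectivity these cycles span $\ZZ(H)$.

(b) The cycles of an odd theta lie outside $N$, so the stated conditions imply tameness. Conversely, let $H$ be tame, and let $W$ be the span of its e-cycles. For an e-cycle $C$, no component of $H-E(C)$ contains vertices of $C$ of both types. So the mixed edges of $C$ form a cut, and they meet every cycle evenly. Thus $W\subset N$. We shall prove that
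\begin{equation}\label{span}
\ZZ(H)=\ZZ(T)+W\quad\text{for some odd theta }T.
\end{equation}
The form is nondegenerate on the two-dimensional space $\ZZ(T)$, so (\ref{span}) gives $N=W$. The values of $P$ then follow from (\ref{quad}), as $T$ contains only o-cycles.

For a 2-connected subgraph $L$, call an ear $E$ of $L$ {\bf essential} if the cycles through $E$ in $L\cup E$ lie outside $\ZZ(L)+W$. If some cycle $D$ lies outside $\ZZ(L)+W$, then $L$ has an essential ear. Indeed, if $D$ meets $L$ in at least two vertices, one of the ears contained in $D$ is essential. Otherwise join $D$ to $L$ by two disjoint paths, one trivial if $D$ meets $L$. One of the two resulting ears is essential.

{\bf Step 1.} {\em An essential ear $E$ of an odd theta $T$ has ends of different types, and one of them is an end of $T$.}

An even theta in $T\cup E$ would contain an e-cycle, necessarily through $E$, so there is none. Hence the ends of $E$ have different types. They are not interior to two different paths of $T$, since a subdivision of $K_4$ has two branch vertices of the same type.

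Suppose they are interior to the same path. Then $E$ and part of that path form an o-cycle $D$, disjoint from the o-cycle $D'$ formed by the other two paths. Take three disjoint paths from $D$ to $D'$ in $H$, and keep two whose ends on $D$ have the same type. These two paths, together with $D$ and either arc of $D'$, form an even theta. We obtain e-cycles $C_1,C_2$ which use different arcs of $D'$. By tameness the theta $C_1\cup D'$ is even. It contains the o-cycle $D'$, so $C_1$ is its only e-cycle. Thus $C_1,C_2$ also use different arcs of $D$. Then $D=D'+C_1+C_2$, and $E$ is not essential.

{\bf Step 2.} {\em $H$ contains a subgraph $L$ of one of two kinds: a subdivided $K_4$ with two branch vertices of each type, or a subdivided triangular prism with three of each type. Moreover $\ZZ(L)+W=\ZZ(T)+W$ for every odd theta $T\subset L$.}

Suppose first that an e-cycle $C$ contains both types. Call its maximal subpaths of one type {\em segments}. The two edges bounding a segment do not form a cut, so some ear joins the segment to another segment, which has the same type. Among arcs of $C$ whose ends lie in different segments and are joined by an ear, choose a shortest one. It contains a segment of the other type. By minimality, an ear from this segment to another segment ends outside the arc. The two ears are disjoint, as otherwise $C$ would have an S-to-R ear. With $C$ they form the required subdivided $K_4$.

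Suppose instead that each e-cycle contains only one type. Any two vertices of the same type are the ends of an even theta, so they lie on an e-cycle. There is therefore an e-cycle of each type. Three disjoint paths between these cycles give the prism.

In the two cases, $\ZZ(L)$ has dimension $3$ or $4$, and contains respectively one or two independent e-cycles. Since $\ZZ(T)\cap W=0$, the last assertion follows.

{\bf Step 3.} If (\ref{span}) fails, then $L$ has an essential ear $E$, with ends $y,y'$. Any two branch vertices of $L$ are the ends of a theta in $L$. Suppose we can choose branch vertices $u,w\notin\{y,y'\}$ of different types, and let $T\subset L$ be a theta with ends $u,w$. Two disjoint paths in $L$ from $\{y,y'\}$ to $T$, possibly trivial, extend $E$ to an ear of $T$. It is essential by Step 2. It ends at neither $u$ nor $w$, because all edges of $L$ at these vertices belong to $T$. This contradicts Step 1.

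If no such choice is possible, then $L$ is a subdivided $K_4$, and $y,y'$ are branch vertices of the same type. Now $E$ itself is an essential ear of any odd theta in $L$. This again contradicts Step 1.
\end{proof}

To control gains we need more structure. A {\bf cluster} is a component of the graph left by deleting all mixed edges. A {\bf ring} is a multigraph obtained from a cycle, possibly of length $2$, by doubling some of its edges.

\begin{lem}\label{ring}
Let $H$ be tame and as in Lemma~\ref{ranktwo}(b). Contracting each cluster to a vertex gives a ring or the graph of the cube.
\end{lem}
\begin{proof}
The resulting multigraph $B$ is bipartite and 3-edge-connected. Contraction maps $\ZZ(H)$ onto $\ZZ(B)$ and preserves the form. So $\ZZ(B)$ has three nonzero {\em classes} modulo its radical, and two of these are orthogonal only if they are equal. The cycles of an odd theta represent all three. We use two facts.

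\smallskip
(A) {\em A cycle which is edge-disjoint from an odd theta lies in the radical. In particular, no two odd thetas are edge-disjoint.} Such a cycle is orthogonal to all three classes.

(B) {\em Let $J$ be a connected simple bipartite graph without an odd theta. If all vertices other than $t,t'$ (possibly equal) have degree at least $3$, then $J$ has no other vertices.} A leaf of degree at least $3$ in a depth-first search tree gives a cycle with a chord, which is an odd theta. So every such tree rooted at $t$ is a spanning path ending at $t'$. The search may begin with a shortest path from $t$ to $t'$. This path is induced, so it is all of $J$, and it can have no inner vertex.
\smallskip

{\bf Case 1: $B$ has two parallel edges, with ends $t,t'$.} Deleting them leaves a connected graph $J$. So their 2-cycle lies in an odd theta and is outside the radical. By (A), $J$ has no odd theta. Any two parallel edges of $J$ therefore form a cut of $J$, and this cut separates $t$ from $t'$ because $B$ is 3-edge-connected. Thus $J$ is a chain of simple connected graphs, leading from $t$ to $t'$ and linked by double edges. By (B), each graph in the chain is a vertex or an edge. So $B$ is a ring.

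{\bf Case 2: $B$ is simple.} If at most two vertices separated $B$, then (B) would give edge-disjoint odd thetas on the two sides. So $B$ is 3-connected and contains an even theta. The cycles of this theta are pairwise orthogonal with sum zero, so one of them lies in the radical.

Let $C$ be any cycle in the radical, of length $2k$. It has no S-to-R ear. Hence it is chordless, and the neighbours on $C$ of a component of $B-V(C)$ all have one type. We speak accordingly of S-components and R-components, and of S-ears and R-ears. Both kinds occur, since all degrees are at least $3$. The class of an ear means the common class of the two cycles it forms with $C$.

An S-component contains an R-vertex. Three paths from that vertex to $C$, disjoint except at the start, form an odd theta with two arcs of $C$. So $k\ge3$, and the ears through this component represent all three nonzero classes. Ears through different S-components are orthogonal, since two arcs of $C$ with ends of type S share an even number of edges. There is therefore exactly one S-component. Likewise there is exactly one R-component.

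Any two vertices of $C$ of the same type are thus joined by an ear. An R-ear joining the two neighbours on $C$ of an S-vertex $a$ has product $1$ with exactly those S-ears which end at $a$. So S-ears with different pairs of ends have different nonzero classes. Hence $\binom k2\le3$, and $k=3$.

Let $J$ be the subgraph induced by the S-component and the three S-vertices of $C$. It is edge-disjoint from the odd theta supplied by the R-component. If $J$ contained a cycle $C'$, then $C'$ would be in the radical by (A), and the preceding analysis would apply to $C'$. As $B-V(J)$ is connected, one of the two components of $B-V(C')$ would lie in $J$. With $C'$ it would give an odd theta in $J$, contrary to (A).

So $J$ is a tree with at most three leaves, and it has at most one vertex of degree $3$ or more. The S-component is therefore a single vertex, and so is the R-component. Thus $B$ is the cube.
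\end{proof}

\subsection{The algorithm}

We now allow each edge to carry a nonempty {\bf list} of at most four labels. The graph is called tame, or good, if it is so for every choice of one label from each list. Paths and cycles are understood to come with such a choice. A {\bf piece} is a triangle, a set of three parallel edges, or a simple 3-connected graph.

\begin{lem}\label{piece}
For a piece $H$ with lists, tameness can be decided in polynomial time. If $H$ is tame, one can also, in polynomial time,
\begin{enumerate}
\item[(1)] find an e-cycle through a given edge $f$ with a given label, or report that there is none;
\item[(2)] decide whether $H$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
Pieces with three edges are handled by enumeration. Let $H$ be simple and 3-connected.

{\bf Case 1: one type occurs.} Then $H$ is tame. For (1), expand the lists of $H-f$ into parallel edges and look for a path of the required sign. For (2), discard all labels used by no e-cycle. If some edge retains two labels of the same sign, then their gains differ and $H$ is not good. Otherwise expand the remaining lists into parallel edges. The new 2-cycles are o-cycles, so Lemma~\ref{onetype} gives the answer.

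{\bf Case 2: both types occur.} Every edge $uy$ lies in an odd theta. To see this, take an odd theta with end $u$. If it omits $uy$, extend $uy$ to an ear of the theta and reroute one of the three paths along this ear. Changing the sign of one edge changes the parity of two cycles of such a theta. So $H$ is not tame if any list contains both signs.

Otherwise all signs are fixed, and Lemma~\ref{ranktwo} decides tameness. In part (b), by (\ref{quad}), it is enough to evaluate $P$ on a basis of $N$ and on three coset representatives. Assume that $H$ is tame. Task (1) does not involve gains. For (2), an edge with several gains makes $H$ not good if it lies on an e-cycle, and its gain is irrelevant otherwise. So it suffices to solve (1) and (2) for single labels.

In the situation of Lemma~\ref{ranktwo}(a), both tasks are solved with the fundamental cycles of $H-z$. In the situation of (b), all cycles inside clusters lie in $N$ and are e-cycles. They too are dealt with by fundamental cycles. We may then assume that the sign of a path inside a cluster, and for (2) also its gain, depends only on its ends.

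It remains to treat cycles with mixed edges. By Lemma~\ref{ring}, each cluster meets at most four mixed edges. Also, the clusters can be ordered so that at most twelve edges leave any initial segment of the order. For each cluster, list the ways in which a cycle could pass through it: which mixed edges are used, how they are paired by disjoint paths in the cluster, and whether $f$ is used. This takes a bounded number of disjoint paths problems, each with at most three pairs.

Now process the clusters in order by dynamic programming. The state of a partial cycle records which outgoing edges it uses, their directions and their pairing. It also records its sign, its number of mixed edges modulo $4$, whether it uses $f$, and whether it has closed up. A partial cycle may close only when no other path remains, and nothing is added afterwards. The number of states is bounded. Partial cycles in the same state have the same completions to e-cycles, and a completion multiplies their gains by the same factor. So it suffices to keep, for each state, one representative and, if there is one, a second with a different gain. This finds an e-cycle through $f$, or an e-cycle of gain other than $1$, whenever one exists.
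\end{proof}

\begin{lem}\label{good}
Goodness of a marked graph can be decided in polynomial time.
\end{lem}
\begin{proof}
We work with lists, and treat each block $H$ separately. Blocks with at most three edges, and pieces, have been dealt with. Any other block is a union of edge-disjoint graphs $H_1,H_2$, each with at least two edges, which share exactly two vertices $u,w$. Let $f$ be a new edge $uw$. Both graphs $H_i+f$ are 2-connected. By examining all pairs $u,w$, choose the separation with $H_2$ smallest. Then $H_2+f$ has no such separation, so it is a piece. We shall replace $H_2$ by a list on $f$.

Give a path $D$ from $u$ to $w$ the label consisting of the sign $(-1)^{\lfloor x(D)/2\rfloor}\sign(D)$ and the gain of $D$. Replacing $D$ by an edge with this label preserves parities and gains of cycles. Put $\epsilon^*=\epsilon$ if $u,w$ have the same type, and $\epsilon^*=-\epsilon$ otherwise. Two internally disjoint paths with labels $(\epsilon,g)$ and $(\epsilon',g')$ form an e-cycle exactly when $\epsilon'=\epsilon^*$, and an s-cycle exactly when $g'=g$.

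For $\epsilon=\pm1$, let $A_\epsilon$ be the set of gains $g$ for which $H_2+f$ is good when $f$ has the single label $(\epsilon,g)$. If $f$ lies on an e-cycle, that cycle determines the only possible member of $A_\epsilon$. Otherwise goodness does not depend on $g$. So $A_\epsilon$ is empty, a singleton, or the set of all gains, and Lemma~\ref{piece} computes it. Form a list $\Lambda$ by including, for each $\epsilon$,
\[
(\epsilon^*,g)\ \text{ if }A_\epsilon=\{g\},\qquad\quad
(\epsilon^*,1)\text{ and }(\epsilon^*,2)\ \text{ if }A_\epsilon=\emptyset .
\]
This list is nonempty, because $H_2$ contains a path from $u$ to $w$. Let $H'$ be $H_1+f$ with the list $\Lambda$ on $f$. We claim that $H$ is good if and only if $H'$ is good.

A cycle or theta with edges in both $H_1$ and $H_2$ meets one of them in just a path from $u$ to $w$. So $H$ is good exactly when both of the following hold:
\begin{enumerate}
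\item[($\alpha$)] $g\in A_\epsilon$ for each label $(\epsilon,g)$ of a path from $u$ to $w$ in $H_1$;
\item[($\beta$)] $H_1+f$ is good whenever $f$ has the label of a path from $u$ to $w$ in $H_2$.
\end{enumerate}
By the choice of $\Lambda$, ($\alpha$) says that all e-cycles of $H'$ through $f$ are s-cycles. So goodness of either $H$ or $H'$ implies both ($\alpha$) and goodness of $H_1$, and we may assume these two facts.

If $A_\epsilon\ne\emptyset$, the labels of sign $\epsilon^*$ in $\Lambda$ are exactly the labels of that sign occurring in ($\beta$). If $A_\epsilon=\emptyset$, then by ($\alpha$) the edge $f$ with sign $\epsilon^*$ lies on no e-cycle of $H_1+f$. An odd theta which contains an e-cycle is the union of two e-cycles, so $H_1+f$ is then good for every gain on $f$. Thus ($\beta$) is equivalent to goodness of $H'$, which proves the claim.

Each replacement reduces the number of edges. Each new gain is $1$, $2$, or the gain of a path in the part removed. By induction, every gain is a product of distinct original gains or their inverses, with at most one factor $2^{\pm1}$ for each replacement made. So all numbers have polynomial size.
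\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Search $G$ for an e-cycle of length $4$. If there is none, Theorem~\ref{main} says that $S$ is SSD exactly when $G$ is good, and Lemma~\ref{good} applies.

If there is one, follow the proof of Lemma~\ref{four}. Reject if the cycle is not an s-cycle. Otherwise grow a maximal block $X\times Y$ greedily, and reject if some component of $G-(X\cup Y)$ has neighbours in both $X$ and $Y$. Both rejections are correct, since in both cases ($**$) fails. In the remaining case we have expressed $S$ as a join. By Lemma~\ref{joinlem} we may recurse on the factors, which we take to be submatrices of $S$.

If $G$ has $\nu$ vertices, the factors have $\nu_1,\nu_2\ge3$ vertices, with $(\nu_1-3)+(\nu_2-3)=(\nu-3)-1$. So there are fewer than $\nu$ splittings in all.
\end{proof}

\section{Conclusions}

For a real matrix $S$ with SR graph $G$ we have shown the following.
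\begin{enumerate}
\item $S$ is SSD exactly when every chordless e-cycle of $G$ is an s-cycle without a handle. This answers the question raised in the conclusions of \cite{BC}.
\item Joins account for the entire gap between Condition ($\dagger$) and the SSD property.
\item For rational $S$, the SSD property can be decided in polynomial time.
\end{enumerate}
We have not tried to optimize the running time. The results concern the full class of N1C rates, in which a rate may depend on products as well as reactants. When some reactions are known to be irreversible, injectivity can hold without SSD. The oriented criteria of \cite{BC2,SF,KSF} then give information which ours does not, and an exact graph criterion in that setting is a natural next problem.

\end{document}
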